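# Running time lower bounds for Lanczos methods on sparse matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

On a sparse symmetric matrix of order $n$, Lanczos methods spend time about $nk$ to find $k$ eigenvalues, build a $k$-point quadrature rule, or apply a function of degree $k$. We prove matching conditional lower bounds for arbitrary randomized algorithms that see every entry of the matrix and attain high accuracy.

Under the cycle hypothesis of fine-grained complexity, the $k$ largest eigenvalues require time $nk^{1-o(1)}$, even with a constant spectral gap. A quadratic form $v^{\mathsf T}f(A)v$ requires time $nr^{1-o(1)}$, where $r$ is the rational approximation degree of $f$. The output of stochastic Lanczos quadrature with $n_{\rm v}$ random vectors requires time $n(n_{\rm v}k)^{1-o(1)}$. Independently of that hypothesis, a general improvement in any of these exponents would make triangle detection faster than the best known matrix multiplication.

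We also prove, with no hypothesis, that a polynomial speedup over Lanczos for applying any one function yields a polynomial speedup over conjugate gradients for sparse linear systems.

## 1 Introduction

The cumulative empirical spectral measure (CESM) of a symmetric $n\times n$ matrix $A$ is the distribution function of its eigenvalues. For large sparse matrices, information about the CESM is usually obtained from the Lanczos algorithm. So are extreme eigenvalues and matrix functions $f(A)v$. In each case the main expense is a sequence of matrix–vector products.

The number of products is known to be optimal for several of these tasks. For sparse matrices, however, counting products cannot explain the running time. A matrix with a known pattern and boundedly many nonzeros per row and column is determined by $O(1)$ products (Curtis et al., 1974), and usually its entries are given anyway. This paper asks whether an algorithm that uses the entries can be faster.

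### 1.1 Stochastic Lanczos quadrature

For a unit vector $v$, the weighted CESM $\Psi[A,v]$ is the distribution function with
$$\int f\,\mathrm d\Psi[A,v]=v^{\mathsf T}f(A)v .$$
Running $k$ Lanczos steps from $v$ gives its Gaussian quadrature rule, which has the same moments through degree $2k-1$. Stochastic Lanczos quadrature (SLQ) averages these rules over $n_{\rm v}$ independent uniform unit vectors.

Chen, Trogdon and Ubaru (2021) bound the Wasserstein error of SLQ. They also show that SLQ needs $n_{\rm v}k=\Omega(1/t)$ to reach error $t$. On a sparse matrix it takes $O(n\,n_{\rm v}k)$ arithmetic operations, but their lower bound leaves open whether another algorithm could produce the same output in less time.

### 1.2 Discussion of results

Our first three theorems give running time lower bounds for extreme eigenvalues, quadratic forms and SLQ. The algorithm may sample, precondition, eliminate variables, use fast matrix multiplication or manipulate bits. Its running time must depend polylogarithmically on the accuracy, as that of the Lanczos method does for analytic functions.

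The bounds follow from either of two hypotheses. One concerns cycles in sparse graphs and gives tight bounds over a wide range of parameters. The other concerns triangles in dense graphs and gives exponents tending to 1 as $\log k/\log n\to0$. For the second, the hard sparse matrix is the circuit of a fast matrix multiplication algorithm.

The bound for quadratic forms is tight for oscillatory functions. In particular, simulating $e^{\mathrm idA}v$ takes time $nd^{1-o(1)}$. Functions with good rational approximations are covered by the fourth theorem, which shows that applying any function of polynomial degree $d$ is at least as hard as solving a linear system of condition number $d$.

We do not obtain a lower bound for approximating the CESM to coarse accuracy. Section 6 returns to this problem.

### 1.3 Related work

Lower bounds on matrix–vector queries are known for leading eigenvectors (Simchowitz et al., 2018), spectral density estimation (Bhattacharjee et al., 2025; Musco et al., 2026) and linear systems (Dereziński et al., 2026). Montanaro and Shao (2024) relate the entry query complexity of a general matrix function to its approximation degree. Query bounds of these kinds cannot give superlinear time bounds for an explicit sparse matrix.

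The closest results on running time are due to Musco, Netrapalli, Sidford, Ubaru and Woodruff (2018), and were sharpened by Dwaraknath et al. (2023). They reduce triangle detection to accurate spectral sums of dense matrices by isolating one Taylor coefficient. We use that idea too. Their reductions concern traces and do not address the dependence on the number of Lanczos steps.

Potechin and Shallit (2020) reduce triangle detection to acceptance by a unary automaton. They attach two directed paths to a graph so that walks of one prescribed length test many vertices at once. Section 4.2 develops a symmetric, numerical version of this device. The weak couplings there follow the perturbation gadgets of Kempe, Kitaev and Regev (2006).

### 1.4 Preliminaries

A matrix is *$\Delta$-sparse* if it is symmetric, has rational entries, has at most $\Delta$ nonzeros per row, and has spectral norm at most 1. *Sparse* means 5-sparse. A rectangular matrix is *thin* if it has at most two nonzeros in each row and column.

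We write $\langle H,X\rangle=\operatorname{tr}(H^{\mathsf T}X)$, and $\sigma_j$ for the $j$-th largest singular value. The Chebyshev polynomials of the two kinds are $T_j$ and $U_j$. The degree of a rational function is the larger of the degrees of its numerator and denominator. Exponents are fixed constants, $n$ is large, and $\tilde O$ hides powers of $\log n$.

Algorithms run on a randomized word RAM, read their input, and succeed with probability at least $9/10$. An algorithm has *cost* $\mathcal T$ if it reaches accuracy $\varepsilon$ on inputs with $L$-bit entries in time
$$\mathcal T\cdot\big(L+\log(n/\varepsilon)\big)^{O(1)} .$$

**Definition 1.** A function $f=f_n$, real on $[-1,1]$, is *$d$-smooth* if both of the following hold.

1. It is analytic and bounded by 1 inside the Bernstein ellipse of parameter $1+1/d$.
2. Its values on $[-1,1]$ can be computed to $L$ bits in time $(L+\log n)^{O(1)}$.

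The Chebyshev coefficients of such a function satisfy $|c_j|\le2(1+1/d)^{-j}$. For sparse $A$, the Lanczos method therefore computes $f(A)v$ at cost $nd$, also in finite precision (Musco, Musco and Sidford, 2018).

## 2 The hardness hypotheses

The first hypothesis is standard (Lincoln et al., 2018; Ancona et al., 2019).

**Hypothesis C.** For every $\gamma>0$ there is an $\ell$ such that $\ell$-cycles in directed graphs with $m$ edges cannot be detected in randomized time $O(m^{2-\gamma})$.

Several neighbouring hypotheses have recently been refuted (Alman and Vassilevska Williams, 2026; Fischer, 2026), so we give a second route. Put
$$w(\beta)=1+\beta+\frac1{4\beta}.$$
For $\beta\ge1$, multiplying an $N\times N$ matrix by an $N\times\lceil N^\beta\rceil$ matrix has bilinear rank at most $N^{w(\beta)+o(1)}$ over $\mathbb Q$. This is due to OpenAI (2026a) for $\beta=1$ and to Uznański (2026) in general. Triangles in a tripartite graph with parts of sizes $N,N,N^\beta$ can therefore be detected in time $N^{w(\beta)+o(1)}$.

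**Hypothesis M.** For all $\beta\ge1$ and $\gamma>0$, such triangles cannot be detected in randomized time $O(N^{w(\beta)-\gamma})$.

A matching algebraic lower bound for square matrix multiplication has been announced (OpenAI, 2026b). We do not use it.

**Definition 2.** A pair $(\delta,\rho)$ is *hard* in either of these cases:

- Hypothesis C holds, $0<\delta<1$ and $\rho=1$.
- Hypothesis M holds, $0<\delta\le1/9$ and $\rho=1-2\delta$.

## 3 Results

In Theorems 1–3, $(\delta,\rho)$ is hard and $0<c<\rho$.

**Theorem 1.** Let $k=\lceil n^\delta\rceil$. No algorithm of cost $nk^{\rho-c}$ approximates the $k$ largest eigenvalues of every sparse $n\times n$ matrix to within $\varepsilon$. This holds even under the promise $\lambda_k-\lambda_{k+1}\ge 2/5$.

**Theorem 2.** Let $f$ be $d$-smooth with $d\le n^{1/3}$, and let $r=\lceil n^\delta\rceil$. Suppose that, for a constant $\alpha$, no rational function of degree at most $r$ is within $n^{-\alpha}$ of $f$ on $[-1,1]$. Then no algorithm of cost $nr^{\rho-c}$ approximates $v^{\mathsf T}f(A)v$ to within $\varepsilon$ for all sparse $A$ and all $\|v\|\le1$.

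**Theorem 3.** Let $k=\lceil n^{\delta_1}\rceil$ and $n_{\rm v}=\lceil n^{\delta_2}\rceil$, where $\delta_1>0$, $\delta_2\ge0$ and $\delta_1+\delta_2=\delta$. No algorithm of cost $n(n_{\rm v}k)^{\rho-c}$, given a sparse $A$ and $n_{\rm v}$ independent uniform unit vectors, returns a discrete distribution within Wasserstein distance $\varepsilon$ of the output of $k$-step SLQ.

In Theorem 3 the success probability includes the choice of vectors. They are supplied to any fixed number of bits polynomial in $L+\log(n/\varepsilon)$.

Under either hypothesis, $\rho$ can be taken arbitrarily close to 1. Hence none of the general bounds $nk$, $nd$ and $n\,n_{\rm v}k$ can be improved by a fixed power of $k$, $d$ or $n_{\rm v}k$, respectively.

The last theorem needs no hypothesis.

**Theorem 4.** Let $d=\lceil n^\delta\rceil$ with $0<\delta\le1$. Let $f$ be $d$-smooth, and suppose that, for a constant $\alpha$, no polynomial of degree at most $d$ is within $n^{-\alpha}$ of $f$ on $[-1,1]$. Suppose $f(A)v$ can be approximated to within $\varepsilon\|v\|$ at cost $\mathcal T$ for all 31-sparse $A$.

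Then, for every $\gamma>0$ and $d\le\kappa\le n^{O(1)}$, every sparse system $Bx=b$ with $\|B^{-1}\|\le\kappa$ can be solved to relative accuracy $\varepsilon$ at cost
$$n^{\gamma}\,\mathcal T\,\kappa/d .$$

Conjugate gradients on the normal equations has cost $n\kappa$. So any factor saved over the Lanczos cost $\mathcal T=nd$ is also saved, up to $n^\gamma$, over conjugate gradients.

## 4 Analysis and proofs

### 4.1 Traces of thin products

**Lemma 1.** Suppose a matrix $M$ has at most $S$ rows, at most $S$ columns, and a prescribed set of at most $S$ possibly nonzero positions, where $S\ge2$. Then $M$ is a product of $O(\log S)$ thin matrices of dimensions at most $S$. One factor is diagonal and holds the entries of $M$. The others are 0/1 matrices that depend only on the positions and can be constructed in time $\tilde O(S)$.

*Proof.* Write $M=P\operatorname{diag}(\text{entries})\,Q^{\mathsf T}$. The column of $P$ for a position has a single 1 in that position's row, and $Q$ does the same for columns.

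Multiplication by $P$ adds up the terms belonging to each row. Do this in $\lceil\log_2S\rceil$ rounds of pairwise additions, and then move each sum to its row. Every step is a thin matrix. Factor $Q$ in the same way. ∎

Put $q=\lfloor n^\delta/2\rfloor$. An instance of the *trace problem* is a $q\times q$ matrix given as a product
$$X=W_0W_1\cdots W_D$$
of thin rational matrices. Here $2\le D\le\log^3n$, the entries have at most $\log^2n$ bits, and the inner dimensions sum to at most $n/4$. The diagonal entries of $X$ are promised to be nonnegative integers. The task is to decide whether $\operatorname{tr}X=0$.

**Proposition 1.** If $(\delta,\rho)$ is hard and $0<c<\rho$, the trace problem cannot be solved in randomized time $\tilde O(nq^{\rho-c})$.

*Proof under Hypothesis C.* Fix $\ell$, and take a graph with $m$ edges and no isolated vertices. As in Alon, Yuster and Zwick (1995), colour the vertices at random with residues modulo $\ell$, and keep the edges that increase the colour by one. A given $\ell$-cycle survives with probability at least $\ell^{-\ell}$.

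Let $B_j$ be the adjacency matrix from colour $j$ to colour $j+1$. An $\ell$-cycle survives exactly when $B_1\cdots B_\ell$ has a nonzero diagonal entry.

Set $n=\lceil m\log^2m\rceil$, and split the first colour class into $O(n/q)$ groups of at most $q$ vertices. By Lemma 1, the principal submatrix of $B_1\cdots B_\ell$ on each group, padded with zeros, is an instance of the trace problem. Solving all instances, with repetition to reduce the error, takes time
$$\tilde O\big((n/q)\,nq^{1-c}\big)=\tilde O(m^{2-c\delta}).$$
The exponent does not depend on $\ell$, which contradicts Hypothesis C.

*Proof under Hypothesis M.* Choose $\beta\ge1$ with $(2\beta+1)^2=1/\delta$. Put $\tau=1/(4\beta)$ and $w=w(\beta)=1+\beta+\tau$. Then $\tau=\delta w$, and
$$w(\beta+\tau)=w+\tau\Big(1-\frac1{4\beta^2+1}\Big)\ge w+\rho\tau . \tag{1}$$

Fix a small $\gamma>0$. Choose an integer $a$ with $a^\gamma\ge2$ such that, with $a'=\lceil a^\beta\rceil$, multiplication of $a\times a$ by $a\times a'$ matrices has rank $R\le a^{w+\gamma}$. This means that there are rational matrices $E,E'$ and a rational linear map $\Lambda$ into $\mathbb Q^R$ with
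$$F\otimes I_{a'}=E\operatorname{diag}(\Lambda F)\,E'\qquad\text{for all }a\times a\text{ matrices }F .$$
Take Kronecker powers. For $N=a^\nu$ and every $N\times N$ matrix $F$, up to a fixed reordering of indices,
$$F\otimes I_{(a')^\nu}=E^{\otimes\nu}\operatorname{diag}(\Lambda^{\otimes\nu}F)\,(E')^{\otimes\nu}. \tag{2}$$

Each Kronecker power is a product of $\nu$ factors that act on one tensor index at a time. Since $R\ge aa'\ge a^2$, each factor has $O(R^\nu)$ rows, columns and nonzeros. For a 0/1 matrix $F$, the vector $\Lambda^{\otimes\nu}F$ can thus be computed in time $\tilde O(R^\nu)$, and its entries have $O(\log N)$ bits.

Now take a tripartite graph with parts of sizes $N,N,N^{\beta+\tau}$, padded so that $N$ is a power of $a$. Let $F$ be the adjacency matrix between the first two parts. Pad the third part and split it into $\lceil N^\tau\rceil$ groups of $(a')^\nu$ vertices. Let column $j$ of $Y$ record all adjacencies between group $j$ and the first part, and define $Z$ likewise for the second part. The $j$-th diagonal entry of
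$$X=Y^{\mathsf T}\big(F\otimes I_{(a')^\nu}\big)Z$$
counts the triangles that meet group $j$.

Each of $Y$ and $Z$ has $(aa')^\nu\lceil N^\tau\rceil=O(N^{w+\gamma})$ entries. Substitute (2) and apply Lemma 1 to every factor. After padding with zeros, this gives one instance of the trace problem with $n=\lceil N^{w+2\gamma}\rceil$ and $D=O(\log^2N)$. It would be solved in time
$$N^{w+(\rho-c)\tau+O(\gamma)} .$$
For small $\gamma$, this contradicts (1) and Hypothesis M. ∎

### 4.2 Reading a trace from a matrix function

Let $J$ be the $h\times h$ matrix with $1/2$ on its first sub- and superdiagonal and zeros elsewhere. Index its coordinates from $0$. Then $\|J\|=\cos(\pi/(h+1))$, and the Chebyshev recurrence gives $U_a(J)e_0=e_a$ for $a<h$.

For $f$ analytic near $[-1,1]$, define
$$H_D[f]=\frac1{2\pi\mathrm i}\oint f(z)\,z^{-D}\,(z-J)^{-1}e_0e_0^{\mathsf T}(z-J)^{-1}\,\mathrm dz ,$$
where the contour surrounds $[-1,1]$. The generating function $(1-2xt+t^2)^{-1}$ of the $U_j$ shows that
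$$\frac{U_j(x)-U_j(y)}{x-y}=2\sum_{a+b=j-1}U_a(x)U_b(y).$$
Diagonalizing $J$ and applying Cauchy's formula, we obtain $\|H_0[U_j]\|\le2j^3$ for all $j$, and
$$H_0[U_j]=2\sum_{a+b=j-1}e_ae_b^{\mathsf T}\qquad(j\le h). \tag{3}$$

Let $X=W_0\cdots W_D$ be an $sh\times sh$ product of thin matrices, with $h\times h$ diagonal blocks $X_1,\dots,X_s$. Form the symmetric block tridiagonal matrix $A$ with diagonal blocks
$$I_s\otimes J,\ \underbrace{0,\ \dots,\ 0}_{D},\ I_s\otimes J$$
and superdiagonal blocks $\eta W_0,\dots,\eta W_D$. Let $u_i$ and $u_i'$ be the coordinate vectors for position $0$ in the $i$-th copy of $J$ in the first and last block, respectively.

**Lemma 2.** Suppose $A$ has order at most $n$, and that $D$ and the bit lengths of the $W_j$ are polylogarithmic in $n$. Suppose $f$ is analytic and bounded by $n^{O(1)}$ within distance $n^{-3}$ of $[-1,1]$. If $\eta=2^{-\lceil\log^Cn\rceil}$ with $C$ a large enough constant, then $A$ is sparse and
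$$\Big|\eta^{-(D+1)}u_i^{\mathsf T}f(A)u_i'-\langle H_D[f],X_i\rangle\Big|\le n^{-10}\qquad(1\le i\le s).$$

*Proof.* Write $A=A_0+\eta A_1$, with $A_0$ block diagonal. Each row has at most four nonzeros, and $\|A\|\le\|J\|+\eta\|A_1\|\le1$.

On the contour at distance $n^{-3}/2$ from $[-1,1]$, the matrix $G=(z-A_0)^{-1}$ has norm at most $2n^3$, and
$$(z-A)^{-1}=\sum_{j\ge0}\eta^jG(A_1G)^j .$$
The corner block of the $j$-th term vanishes for $j\le D$. For $j=D+1$ it equals
$$\eta^{D+1}z^{-D}\,(z-I_s\otimes J)^{-1}X\,(z-I_s\otimes J)^{-1}.$$
Integrating against $f$ gives the main term. The remaining terms contribute at most $\eta^{D+2}2^{(\log n)^{O(1)}}$, where the exponent $O(1)$ does not depend on $C$. ∎

Below, matrices are padded with zero rows and columns to order $n$. Every call to an assumed algorithm uses accuracy $\varepsilon=\eta^{D+2}$. Since $\log(1/\varepsilon)$ is polylogarithmic, an algorithm of cost $\mathcal T$ takes time $\tilde O(\mathcal T)$.

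### 4.3 Rational approximation

We use the balanced truncation bound of Enns (1984) and Glover (1984), transferred to the disc by a Möbius map.

**Theorem 5 (Enns; Glover).** Let $g(z)=\sum_{j=1}^hc_jz^j$ have real coefficients. Let $K=(c_{a+b+1})_{0\le a,b<h}$, with $c_j=0$ for $j>h$. For each $r<h$ there is a real rational function $g_r$ of degree at most $r$, with no poles on the unit circle, such that
$$\max_{|z|=1}|g(z)-g_r(z)|\le2\sum_{j>r}\sigma_j(K).$$

**Lemma 3.** Let $f$ be as in Theorem 2, and let $h=\lceil d\log^2n\rceil$. If $q+D\le r+1$, then $\sigma_q(H_D[f])\ge n^{-O(1)}$.

*Proof.* Let $f_h=\sum_{j\le h}c_jT_j$ be the truncated Chebyshev series. By the decay of the coefficients, both $\max_{[-1,1]}|f-f_h|$ and $\|H_0[f]-H_0[f_h]\|$ are smaller than every inverse power of $n$. In particular $r<h$.

Apply Theorem 5 to $c_1,\dots,c_h$. Since $g_r$ has real coefficients, $c_0+\operatorname{Re}g_r(e^{\mathrm i\theta})$ is a rational function of $\cos\theta$ of degree at most $r$. It is within $2h\,\sigma_{r+1}(K)$ of $f_h(\cos\theta)$. The assumption on $f$ therefore gives
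$$\sigma_{r+1}(K)\ge n^{-\alpha}/(4h).$$

For $j\ge1$, the coefficient of $U_j$ in $f_h$ is $(c_j-c_{j+2})/2$, with coefficients beyond $h$ read as zero. By (3),
$$H_0[f_h]=(I-S^2)K,$$
where $S$ is the upward shift. As $\|(I-S^2)^{-1}\|\le h$, we conclude that $\sigma_{r+1}(H_0[f])\ge n^{-\alpha}/(5h^2)$.

Finally,
$$J^D(z-J)^{-1}=z^D(z-J)^{-1}-\sum_{j<D}z^{D-1-j}J^j .$$
So the columns of $J^DH_D[f]-H_0[f]$ lie in the span of $e_0,Je_0,\dots,J^{D-1}e_0$, and this difference has rank at most $D$. Since $\|J\|\le1$,
$$\sigma_q(H_D[f])\ge\sigma_q(J^DH_D[f])\ge\sigma_{q+D}(H_0[f])\ge\sigma_{r+1}(H_0[f]).\qquad∎$$

*Proof of Theorem 2.* Given an instance $X$ of the trace problem, we apply Lemma 2 with $s=1$ to $PXQ^{\mathsf T}$, where $P,Q$ are $h\times q$ matrices still to be chosen.

Factoring $P$ and $Q$ by Lemma 1 adds $\tilde O(hq)=\tilde O(n^{2/3})$ to the inner dimensions. The number of factors does not depend on the entries of $P$ and $Q$. Let $D+1$ now denote the total number of factors, and put $H=H_D[f]$. Lemma 3 gives $\sigma_q(H)\ge n^{-O(1)}$.

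In the explicit eigenbasis of $J$, the entries of $H$ are known multiples of divided differences of $f$ of order $D+1$. By Cauchy's estimate, divided differences of order $j$ are at most $n^{O(j+1)}$. We can therefore compute $H$ to any polylogarithmic number of bits from values of $f$, after slightly separating repeated nodes.

An approximate singular value decomposition of $H$ now yields rational $P,Q$ of polylogarithmic bit length with
$$|\langle P^{\mathsf T}HQ-I,\,X\rangle|\le 1/10 .$$
Here we use the a priori bound $2^{(\log n)^{O(1)}}$ on $\|X\|$ and $\|H\|$. These computations take time $\tilde O(h^3)=\tilde O(n)$.

Since $\langle H,PXQ^{\mathsf T}\rangle=\langle P^{\mathsf T}HQ,X\rangle$, Lemma 2 shows that $\eta^{-(D+1)}u_1^{\mathsf T}f(A)u_1'$ is within $1/5$ of the integer $\operatorname{tr}X$. Moreover, $u_1^{\mathsf T}f(A)u_1'$ is the difference of the quadratic forms at $(u_1\pm u_1')/2$. Two calls of cost $nr^{\rho-c}$ would thus solve the trace problem, contradicting Proposition 1. ∎

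### 4.4 Eigenvalues and Gaussian quadrature

*Proof of Theorem 1.* Pad an instance $X=W_0\cdots W_D$ to size $k\times k$. Define symmetric matrices $A_\pm=A_0+\eta A_{1,\pm}$ with blocks indexed modulo $D+1$, as follows.

- The only nonzero block of $A_0$ is $\frac12I_k$, in position $(0,0)$.
- Block $(j,j+1)$ of $A_{1,\pm}$ is $W_j$ for $j\ge1$ and $\pm W_0$ for $j=0$.

Take $\eta$ as in Lemma 2. Then $A_\pm$ is sparse, with $k$ eigenvalues within $1/20$ of $1/2$ and the rest within $1/20$ of $0$.

Let $\Sigma_\pm$ be the sum of the $k$ largest eigenvalues, and let $G=(z-A_0)^{-1}$. Integrating by parts on the circle $|z-1/2|=1/4$,
$$\Sigma_\pm=\frac1{2\pi\mathrm i}\oint z\,\frac{\mathrm d}{\mathrm dz}\log\det(z-A_\pm)\,\mathrm dz
=\frac k2+\sum_{j\ge1}\frac{\eta^j}{j}\cdot\frac1{2\pi\mathrm i}\oint\operatorname{tr}\big((GA_{1,\pm})^j\big)\,\mathrm dz .$$

Expand the trace over closed walks on the cycle of blocks. A walk depends on the sign only if it crosses the edge $\{0,1\}$ an odd number of times, and then it crosses every edge. The shortest such walks have length $D+1$. There are $2(D+1)$ of them, and each contributes $\pm z^{-D}(z-1/2)^{-1}\operatorname{tr}X$. Hence
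$$\Sigma_+-\Sigma_-=2^{D+2}\eta^{D+1}\operatorname{tr}X+O\big(\eta^{D+2}\,2^{(\log n)^{O(1)}}\big).$$
Two calls to the eigenvalue algorithm would determine $\operatorname{tr}X$, contradicting Proposition 1. ∎

*Proof of Theorem 3.* Take $h=k$ and $s=n_{\rm v}$, and pad an instance $X$ to size $sk\times sk$. Since $\delta<1$, the matrix $A$ of Lemma 2 has order at most $n$.

The polynomial $p(x)=x^DU_k(x)$ has degree at most $2k-1$ and satisfies the bound in Lemma 2. By (3),
$$H_D[p]=H_0[U_k]=2\Pi,$$
where $\Pi$ reverses the coordinates. Build $A$ with $W_D(I_s\otimes\Pi)$ in place of $W_D$. Then
$$\big|\eta^{-(D+1)}u_i^{\mathsf T}p(A)u_i'-2\operatorname{tr}X_i\big|\le n^{-10}. \tag{4}$$

Draw uniform unit vectors $v_1,\dots,v_s$ to the required number of bits. Up to negligible error in distribution, this takes time $\tilde O(ns)$, which is no more than the algorithm needs to read them. For $\xi,\xi'\in\{\pm1\}$, obtain $v_i^{\xi\xi'}$ from $v_i$ by multiplying its $u_i$-coordinate by $\xi$ and its $u_i'$-coordinate by $\xi'$. Each of the four families is again independent and uniform. With $\zeta_i=(u_i^{\mathsf T}v_i)({u_i'}^{\mathsf T}v_i)$,
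$$\sum_{\xi,\xi'}\xi\xi'\,(v_i^{\xi\xi'})^{\mathsf T}p(A)\,v_i^{\xi\xi'}=8\,\zeta_i\,u_i^{\mathsf T}p(A)u_i' . \tag{5}$$

Run the assumed algorithm on each family. All four runs succeed with probability at least $3/5$. Project the returned atoms onto $[-1,1]$ and integrate $p$ against them. Each value of $p$ takes polylogarithmic time by repeated squaring.

Gaussian quadrature integrates $p$ exactly, and $p$ is $n^{O(1)}$-Lipschitz on $[-1,1]$. By (4) and (5), we therefore obtain
$$\Sigma=\sum_i\zeta_i\operatorname{tr}X_i$$
to within $n^{-8}$.

If $\operatorname{tr}X=0$, every $\operatorname{tr}X_i$ vanishes and $\Sigma=0$. Otherwise $\operatorname{tr}X_i\ge1$ for some $i$. With probability $1-o(1)$ we have $n^{-2}\le|{u_i'}^{\mathsf T}v_i|\le1/2$. Given this coordinate and all the other vectors, $u_i^{\mathsf T}v_i$ has density $O(\sqrt n)$. Thus $|\Sigma|>n^{-7}$ with probability $1-o(1)$.

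The two cases are distinguished with probability $3/5-o(1)$. Taking a majority over repetitions contradicts Proposition 1. ∎

### 4.5 Remaining proof

*Proof of Theorem 4.* It suffices to obtain cost $n^{O(\gamma)}\mathcal T\kappa/d$ for all small $\gamma$, with an absolute constant in the exponent. We build low-pass filters from $f$ and combine them into a preconditioner.

All accuracies below are inverse polynomial in $n$. We may therefore replace $f$ by its Chebyshev truncation of degree $h=\lceil d\log^2n\rceil$, which is bounded by 2. Repeating each call and keeping an answer close to a majority of the answers makes its failure probability negligible.

**Step 1: a large derivative.** Put $\phi_\pm(y)=f(\pm(1-y^2))$. These are polynomials of degree at most $2h$, bounded by 2 on $[-\sqrt2,\sqrt2]$. Fix an integer $p>(\alpha+1)/\gamma$, and let $M$ be the larger of the two maxima of $|\phi_\pm^{(p)}|$ on $[-1,1]$. All lower derivatives are then $O_p(M+1)$ there.

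We have
$$f(\cos\theta)=\phi_+\big(\sqrt2\sin(\theta/2)\big)=\phi_-\big(\sqrt2\cos(\theta/2)\big),$$
and for each $\theta$ one of these two arguments lies in $[-1,1]$. So the $p$-th derivative of $f(\cos\theta)$ is $O_p(M+1)$. By Jackson's theorem, $f$ is within $O_p((M+1)d^{-p})$ of a polynomial of degree $d$. The assumption on $f$ now gives $M\ge2(2dn^{-\gamma})^p$. Let $\phi$ be whichever of $\phi_\pm$ attains $M$.

For $0\le j\le p$, let $I_j$ be the interval centred at 0 of radius $1+0.4(1-j/p)$, and let $M_j=\max_{I_j}|\phi^{(j)}|$. Bernstein's inequality gives $M_j=O_p(h)M_{j-1}$, so every $M_j$ lies between $n^{-O(1)}$ and $n^{O(1)}$.

Since $M_0\le2$, some ratio $M_j/M_{j-1}$ is at least $2dn^{-\gamma}$. Searching Chebyshev grids of $O(h)$ points, we find in time $\tilde O(d)$ the sign, an index $j$ and a point $y_0\in I_j$ with
$$|\phi^{(j)}(y_0)|\ge dn^{-\gamma}M_{j-1}.$$

Define $g(y)=\phi^{(j)}(y_0+y)/\phi^{(j)}(y_0)$ for $|y|\le y_*:=0.1/p$. Bernstein's inequality on $I_{j-1}$ and direct integration give
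$$g(0)=1,\qquad|g|\le n^{2\gamma},\qquad|g'|\le dn^{2\gamma},\qquad\Big|\int_0^yg\Big|\le\frac{2n^\gamma}d . \tag{6}$$

For $0\le s\le y_*$, a finite difference with inverse polynomial step computes $g(sB)v$ to any inverse polynomial accuracy. It uses $j+1$ calls, on matrices $\pm(I-(yI+sB)^2)$ with $y$ near $y_0$. These matrices are 31-sparse.

**Step 2: low-pass filters.** Put $s_i=20\cdot2^in^\gamma/d$ for $0\le i\le i_*$, where $i_*$ is the largest index with $s_i\le y_*$. For each $i$, draw $R=\lceil n^{5\gamma}\rceil$ uniform samples $s$ from $[0,s_i]$, rounded to $O(\log n)$ bits. Let $g_i(\lambda)$ be the average of $g(s\lambda)$ over these samples.

If $|\lambda|\ge2^{-i}$, the last bound in (6) shows that the mean of $g(s\lambda)$ is at most $0.1$ in absolute value. Hoeffding's inequality then gives $|g_i(\lambda)|\le0.2$, with high probability for all $i$ and all such eigenvalues $\lambda$ of $B$.

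If $|\lambda|\le2^{-i}/\Gamma$, where $\Gamma=200n^{3\gamma}$, the derivative bound in (6) gives $|g_i(\lambda)-1|\le0.1$.

Let $P(z)$ be the probability of at least $0.4n^\gamma$ successes in $R$ independent trials with success probability $z^2n^{-4\gamma}$. This is a polynomial of degree at most $2R$ mapping $[-n^{2\gamma},n^{2\gamma}]$ into $[0,1]$. By the Chernoff bound, $P\le n^{-3}$ on $[-0.2,0.2]$ and $P\ge1/2$ on $[0.9,1.1]$.

**Step 3: the preconditioner.** Define
$$m(\lambda)=1+\sum_{i=0}^{i_*}4^iP(g_i(\lambda)),$$
and let $\lambda$ be an eigenvalue of $B$. In $\lambda^2m(\lambda)$, the terms with $2^i|\lambda|<1$ sum to at most $4/3$, and the others sum to $o(1)$. So $\lambda^2m(\lambda)\le3$.

For a lower bound, keep the largest $i\le i_*$ with $2^i|\lambda|\le1/\Gamma$, or the constant term if there is no such $i$. This gives
$$\lambda^2m(\lambda)\ge\tfrac12\min\Big\{\frac1{2\Gamma},\frac{2^{i_*}}\kappa\Big\}^2\ge n^{-O(\gamma)}(d/\kappa)^2 .$$

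Thus $m(B)B^2$ is positive definite, with condition number at most $n^{O(\gamma)}(\kappa/d)^2$. Applying it takes $n^{O(\gamma)}$ calls. Chebyshev iteration solves $m(B)B^2x=m(B)Bb$ to inverse polynomial accuracy in $n^{O(\gamma)}\kappa/d$ steps.

We evaluate both $P$ and the iteration polynomial by Chebyshev recurrences on intervals containing the relevant spectra. These recurrences amplify errors only polynomially, so inverse polynomial accuracy in each call suffices. Finally, $O(\log(\kappa/\varepsilon))$ rounds of iterative refinement give accuracy $\varepsilon$. ∎

## 5 Examples and discussion

**Time evolution.** The function $f(x)=\frac12\cos(dx)$ is $d$-smooth. Any approximation with error below $1/2$ has at least $2\lfloor d/\pi\rfloor$ zeros in $[-1,1]$. Theorem 2 therefore applies with $d=2r$ when $\delta<1/3$. Even the single amplitude $v^{\mathsf T}e^{\mathrm idA}v$ requires cost $nd^{\rho-o(1)}$.

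**The whole spectrum.** A distribution within Wasserstein distance $\varepsilon$ of the CESM determines every eigenvalue to within $2n\varepsilon$. Letting $\delta\to1$ in Theorem 1 shows that, under Hypothesis C, the CESM requires cost $n^{2-o(1)}$. This matches the operation count of $n$ Lanczos steps in exact arithmetic.

**Other moment methods.** The proof of Theorem 3 uses only the moments through degree $2k-1$. It therefore applies to the Chebyshev moments used by the kernel polynomial method, which that method computes at cost $n\,n_{\rm v}k$.

**Rational and polynomial degree.** A rational function of degree $r$ can be applied with $r$ shifted linear solves. Replacing the rational degree in Theorem 2 by the polynomial degree would therefore prove a superlinear lower bound for sparse linear systems. Conversely, by Theorem 4, optimality of conjugate gradients implies optimality of Lanczos for $f(A)v$ for every function covered by that theorem. This statement concerns $\kappa\le n$, since systems with larger polynomial condition number can be solved at cost $n^2$ (Kelner, 2026).

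## 6 Outlook

Theorems 1–3 are conditional, and their reductions require polylogarithmically many correct digits. They do not show that approximating the CESM to Wasserstein error $t=n^{-\delta}$ takes time $n/t$. At that accuracy the weak couplings in our matrices are invisible, so a different kind of hard instance would be needed.

The other open problem is a tight lower bound for approximately solving sparse linear systems under a combinatorial hypothesis. By Theorem 4, such a bound would carry over to every smooth matrix function at once.
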